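\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ub}{\bar u}
\newcommand{\vb}{\bar v}
\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\zz}{\langle z\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\allowdisplaybreaks

\title{A Short Proof of Global-in-$x$ Stability\\ for Steady Prandtl Expansions}
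\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iyer and Masmoudi proved that Prandtl expansions near the Blasius profile describe stationary Navier-Stokes flows on the whole quadrant, with
\[
\|u^\eps-\ub^0_p\|_{L^\infty_y}\lesssim \sqrt\eps\,\langle x\rangle^{-\frac14+\sigma_*},\qquad
\|v^\eps-\sqrt\eps\,(v^0_p+v^1_E)\|_{L^\infty_y}\lesssim \eps\,\langle x\rangle^{-\frac12}.
\]
Starting from the same approximate solution, we give a short proof of their theorem, including the bound in their norm $\X$ and uniqueness. One energy identity, valid around every flow close to Blasius, provides the basic nonlinear bound, the invertibility of the linearization and uniqueness. Combined with an estimate away from the wall, it also controls all tangential derivatives, without loss.
\end{abstract}

\section{Introduction}

A slightly viscous flow along a wall cannot be uniformly close to an Euler flow that slides along that wall. Prandtl \cite{Prandtl} reconciled the two by inserting a layer whose thickness is the square root of the viscosity. For layers near the Blasius profile, Iyer and Masmoudi showed that stationary Navier-Stokes flows follow this description all the way downstream. They construct an approximate solution in \cite{IM21}. In \cite{IM} they take that construction as given and prove that it is stable. The purpose of this paper is to replace the argument of \cite{IM} by a much shorter one.

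\subsection{The Setting}

On $\Q=(0,\infty)^2$, with coordinates $(x,Y)$, consider
\begin{equation}\label{NS}
\mathbf u^\eps\cdot\nabla\mathbf u^\eps+\nabla P^\eps=\eps\Delta\mathbf u^\eps,\qquad \nabla\cdot\mathbf u^\eps=0,\qquad \mathbf u^\eps|_{Y=0}=0,\qquad \mathbf u^\eps|_{Y=\infty}=(1,0),
\end{equation}
where $\mathbf u^\eps=(u^\eps,v^\eps)$. Put $y=Y/\sqrt\eps$, $U^\eps=u^\eps$, $V^\eps=v^\eps/\sqrt\eps$ and $\Delta_\eps=\eps\p_x^2+\p_y^2$. The equations become
\begin{equation}\label{NSs}
U^\eps U^\eps_x+V^\eps U^\eps_y+P^\eps_x=\Delta_\eps U^\eps,\quad
U^\eps V^\eps_x+V^\eps V^\eps_y+\eps^{-1}P^\eps_y=\Delta_\eps V^\eps,\quad U^\eps_x+V^\eps_y=0 .
\end{equation}
Their formal limit is the Prandtl system
\begin{equation}\label{Pr}
\ub^0_p\p_x\ub^0_p+\vb^0_p\p_y\ub^0_p=\p_y^2\ub^0_p,\qquad \vb^0_p=-\int_0^y\p_x\ub^0_p,\qquad \ub^0_p|_{y=0}=0,\qquad \ub^0_p|_{y=\infty}=1 .
\end{equation}

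\subsection{Asymptotics as $\eps\to0$ (Expansion \& Datum)}

Let $u^0_p=\ub^0_p-1$ and $v^0_p=\vb^0_p-\vb^0_p(x,\infty)$. The expansion to be justified is
\begin{equation}\label{exp}
\begin{aligned}
U^\eps&=1+u^0_p+\sum_{i=1}^{N_1}\eps^{\frac i2}(u^i_E+u^i_p)+\eps^{\frac{N_2}2}u=:\ub+\eps^{\frac{N_2}2}u,\\
V^\eps&=\sum_{i=0}^{N_1-1}\eps^{\frac i2}(v^i_p+v^{i+1}_E)+\eps^{\frac{N_1}2}v^{N_1}_p+\eps^{\frac{N_2}2}v=:\vb+\eps^{\frac{N_2}2}v,
\end{aligned}
\end{equation}
with a corresponding approximate pressure $\bar P$. The Euler correctors depend on $(x,Y)$ and the layer correctors on $(x,y)$. They are determined by the inflow data $U^i_p=u^i_p|_{x=0}$ and $V^i_E=v^i_E|_{x=0}$. We record the error of the approximation in the vector
\begin{equation}\label{res}
f:=\Big(\sqrt\eps\,\big(\ub\vb_x+\vb\vb_y+\eps^{-1}\bar P_y-\Delta_\eps\vb\big),\ -\big(\ub\ub_x+\vb\ub_y+\bar P_x-\Delta_\eps\ub\big)\Big).
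\end{equation}

\subsection{Asymptotics as $x\to\infty$}

Throughout, $r:=\langle x\rangle:=1+x$ and $z:=y/\sqrt r$. The Blasius solution \cite{Blasius} of \eqref{Pr} is
\[
\ub_*=\Theta'(z),\quad \vb_*=\frac{z\Theta'-\Theta}{2\sqrt r},\qquad 2\Theta'''+\Theta\Theta''=0,\quad\Theta(0)=\Theta'(0)=0,\quad\Theta'(\infty)=1 .
\]
We use three classical properties: $\Theta''>0$ on $[0,\infty)$; $\Theta'''<0$ on $(0,\infty)$; and $1-\Theta'$ decays rapidly together with its derivatives. This profile attracts solutions of \eqref{Pr} downstream \cite{Serrin}; rates are given in \cite{IyerB,WZ,JLY}.

\subsection{Main Theorem}

\begin{theorem}[Iyer--Masmoudi \cite{IM}]\label{main}
Let $N_1=400$, $N_2=200$, $\sigma_*=10^{-4}$ and $\ell_i=10^4-5i$. Suppose that
\begin{itemize}
\item[(1)] $\|\langle y\rangle^{\ell_0}(1+U^0_p-\ub_*(0,\cdot))\|_{C^{\ell_0}}\le\delta_*$, with $\delta_*$ sufficiently small;
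\item[(2)] $\|\langle y\rangle^{\ell_i}U^i_p\|_{C^{\ell_i}}\lesssim1$ for $1\le i\le N_1$;
\item[(3)] the data $U^i_p$ and $V^i_E$ obey the parabolic and elliptic compatibility conditions of \cite{IM21}.
\end{itemize}
Then, for all small $\eps>0$, problem \eqref{NS} has a solution on $\Q$ of the form \eqref{exp}, with $[u,v]=0$ at $x=0$ and $x=\infty$. The profiles satisfy \eqref{prof0}--\eqref{profE}, and the norm $\X$ of \cite{IM}, recalled in \eqref{Xnorm}, satisfies
\[
\|u,v\|_\X\lesssim\eps^5 .
\]
No other solution with these boundary values has $\|u,v\|_\X\le\eps^{-98}$.
\end{theorem}

\begin{corollary}\label{cor}
For all $x>0$,
\[
\|u^\eps-\ub^0_p\|_{L^\infty_y}\lesssim\sqrt\eps\,r^{-\frac14+\sigma_*},\qquad\|v^\eps-\sqrt\eps(v^0_p+v^1_E)\|_{L^\infty_y}\lesssim\eps\,r^{-\frac12}.
\]
\end{corollary}

The theorem splits into a construction and a stability statement. Like \cite{IM}, we quote the construction, which makes no assertion about exact solutions of \eqref{NS}.

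\begin{theorem}[Approximate solution, {\cite[Theorem 1.1]{IM21}}]\label{approx}
Under hypotheses (1)--(3) the profiles in \eqref{exp} exist on $\Q$. The field $[\ub,\vb]$ is divergence free and vanishes on $y=0$. For $1\le i\le N_1$,
\begin{align}
\zz^M\big(|\p_x^j\p_y^l(\ub^0_p-\ub_*)|+\sqrt r\,|\p_x^j\p_y^l(v^0_p-\vb_*+\vb_*(x,\infty))|\big)&\lesssim\delta_*r^{-\frac14-j-\frac l2+\sigma_*},\label{prof0}\\
\zz^M\big(|\p_x^j\p_y^lu^i_p|+\sqrt r\,|\p_x^j\p_y^lv^i_p|\big)&\lesssim r^{-\frac14-j-\frac l2+\sigma_*},\label{profP}\\
|(Y\p_Y)^k\p_x^j\p_Y^l(u^i_E,v^i_E)|&\lesssim r^{-\frac12-j-l}.\label{profE}
\end{align}
The forcing $(F_R,G_R)$ in the equations for $[u,v]$, given by $f=\eps^{N_2/2}(-\sqrt\eps G_R,F_R)$, obeys
\begin{equation}\label{forc}
\|r^{\frac{11}{20}+j+\frac l2}\p_x^j\p_y^l(F_R,\sqrt\eps G_R)\|_{L^2(\Q)}\lesssim\eps^5 .
\end{equation}
The indices range over $M,\,2j+l\le\ell_i$. We need these bounds only for indices up to $16$.
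\end{theorem}

Our stability theorem uses only the following features of $[\ub,\vb]$. Fix an integer $N\ge5$ and a constant $C_0$.

\begin{assumption}\label{A}
The functions $\ub,\vb,\bar P$ belong to $C^{N+10}(\overline\Q)$, with $\ub_x+\vb_y=0$ and $\ub=\vb=0$ on $y=0$. For $j\le N+1$ and $l\le4$,
\begin{equation}\label{hyp}
|\p_x^j\p_y^l(\ub-\ub_*)|\le\delta\,r^{-\frac15-j}(\sqrt r+y)^{-l},\qquad|\p_x^j\vb|\le C_0\,r^{-\frac12-j}.
\end{equation}
\end{assumption}

Write $D=(D_1,D_2):=(\sqrt\eps\,\p_x,\p_y)$. We look for a stream function $\psi$ such that
\begin{equation}\label{ans}
[U^\eps,V^\eps]=[\ub+\psi_y,\ \vb-\psi_x],\qquad\psi=D\psi=0\ \text{ on }\p\Q .
\end{equation}

\begin{theorem}[Stability]\label{stab}
There are $\delta,c,c',\eps_0>0$, depending only on $N$ and $C_0$, with the following property. Let Assumption \ref{A} hold, let $\eps\le\eps_0$, and suppose that
\[
\rho:=\sum_{j\le N,\ l\le1}\|r^{\frac{11}{20}+j+\frac l2}\p_x^j\p_y^lf\|_{L^2(\Q)}\le c'\eps .
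\]
Then \eqref{NSs}, \eqref{ans} has a solution with $\|\psi\|_\Y\lesssim\rho$, where $\Y$ is defined in \eqref{Ynorm}, and
\begin{equation}\label{decay}
r^{\frac14}|\psi_y|+\sqrt\eps\,r^{\frac12}|\psi_x|\lesssim\eps^{-\frac12}\rho .
\end{equation}
If $N\ge15$, then $\|\psi\|_\X\lesssim\rho$. This solution is the only one in the class
\begin{equation}\label{U}
D^2\psi\in L^2(\Q),\qquad|D\psi|\le c\sqrt\eps\ \text{ for }x\le400,\qquad \sqrt r\,|\psi_x|+r|D\psi_x|\le c\ \text{ for }x\ge400 .
\end{equation}
\end{theorem}

The proof of Theorem \ref{stab} quotes only classical regularity for the bi-Laplacian. No lemma of \cite{IM} is used.

\begin{remark}
The displayed definition of $(F_R,G_R)$ in \cite{IM,IM21} omits the power $\eps^{N_2/2}$. We use the normalization in which these terms enter the remainder system of \cite[Section 2.1]{IM}, so that $\rho\lesssim\eps^{105}$. The bound $\rho\lesssim\eps^5$ would be enough for Theorem \ref{stab} and Corollary \ref{cor}.
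\end{remark}

\subsection{Existing Literature}

The theory of \eqref{Pr} begins with Oleinik \cite{Oleinik}. Under an adverse pressure gradient its solutions can separate \cite{DM}. Steady expansions were first justified over a moving wall, where $\ub$ does not vanish: for short plates by Guo and Nguyen \cite{GN}, and globally by Iyer \cite{IyerM}. For a wall at rest, Guo and Iyer \cite{GI} treated short plates, and G\'erard-Varet and Maekawa \cite{GM} treated forced shear layers.

Gao and Zhang \cite{GZ} introduced the quotient of the stream function by $\ub$. They tested the equation against it with a decreasing weight and, for concave layers, reached plates of any finite length. Iyer and Masmoudi \cite{IM} use the same quotient on the half-line. These two papers are the closest to ours, and we know of no proof of Theorem \ref{main} other than that of \cite{IM}. Unbounded domains in other regimes are studied in \cite{GX} (a convergent channel) and \cite{MW} (strong suction).

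\subsection{Main Ingredients}

At distance $x$ the effective viscosity is $\eps/\langle x\rangle$. Elliptic regularity therefore costs powers of $x$, and the problem has to be treated as a quasilinear one. In \cite{IM} this is done with three coupled families of energy estimates, for norms $X_n$, $X_{n+\frac12}$ and $Y_{n+\frac12}$. These are followed by a separate estimate at the top order, in new unknowns and modified norms, and by trilinear estimates. We proceed as follows.

\begin{itemize}
\item[(1)] \underline{One identity for every nearby flow.} In the quotient variable, the linearized convection consists of just two terms (Lemma \ref{alg}). This makes it easy to compute the energy around \emph{any} flow close to Blasius (Lemma \ref{energy}). The nonlinear equation is the linearization at $\psi/2$ applied to $\psi$, and its derivatives are governed by the linearization at $\psi$. One identity thus serves at every order. The quotient and the use of concavity come from \cite{GZ,IM}, with antecedents in \cite{GI,IyerB}. Division by the perturbed velocity is used at the top order in \cite{IM}.

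\item[(2)] \underline{A scale-invariant norm.} We test with all the weights $R/(R+x)$ and take the supremum over $R$. This controls each dyadic range of $x$ with no loss, and all errors become summable over these ranges. The norm is that of Agmon and H\"ormander \cite{AH}, and the device is familiar from Morawetz-type estimates \cite{PV}. As in \cite{IM}, positivity rests on an explicit constant in Hardy's inequality.

\item[(3)] \underline{Gaining a derivative away from the wall.} The Rayleigh part of the equation controls one more $x$-derivative, as in \cite{GN,GI}. We use this only for $z\ge\eta$, where the viscous term needs no structure and Cauchy--Schwarz suffices. The strip $z\le\eta$ carries a small fraction of the energy. This replaces both families of half-integer estimates.

\item[(4)] \underline{Continuation.} On a bounded rectangle, (1) shows that the linearization is invertible. Existence then follows from the implicit function theorem and a weak limit.
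\end{itemize}

\subsection{Notational Conventions}

We write $g^{(j)}=\p_x^jg$, $\zz=1+z$ and $\|g\|_y=\|g(x,\cdot)\|_{L^2_y}$. The $L^2$ norm over the whole domain is $\|\cdot\|$, and $\|\cdot\|_I$ is its restriction to $x\in I$. For functions of $x$ alone, these symbols and $\int$ refer to $\ud x$. We fix a smooth $\chi_0$ with $0\le\chi_0\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

Implicit constants may depend on $N$ and $C_0$, and in Theorem \ref{main} on the bounds for the data. They never depend on $\eps$ or on the length $L$ below, and they depend on $\delta$ only from Section \ref{sec:high} on. We take $\delta$ small and $\eps\le\delta^2$.

For $g$ vanishing at the origin, we use Hardy's inequalities
\begin{equation}\label{hardy}
\Big\|\frac gy\Big\|_y\le2\|g_y\|_y,\qquad\int\frac{g^2\ud x}{(R+x)^{k+2}}\le\frac4{(k+1)^2}\int\frac{g_x^2\ud x}{(R+x)^k}\quad(k\ge0),
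\end{equation}
and $\|g\|_{L^\infty_y}^2\le2\|g\|_y\|g_y\|_y$. If $g_y$ vanishes there too, then $\|g/y^2\|_y\lesssim\|g_{yy}\|_y$. Without boundary conditions, on $y$-intervals of length at least $\sqrt r$,
\begin{equation}\label{soby}
\|g\|_{L^\infty_y}\lesssim r^{-\frac14}\|g\|_y+r^{\frac14}\|g_y\|_y,\qquad\sqrt r\,\|g_y\|_y\le\lambda r\|g_{yy}\|_y+C_\lambda\|g\|_y\quad(\lambda>0).
\end{equation}
If $I$ is an $x$-interval on which $r\sim|I|$, then
\begin{equation}\label{sobx}
\sup_I\sqrt r\,\|g\|_y\lesssim\|g\|_I+\|rg_x\|_I .
\end{equation}

\subsection{Plan of the Paper}

Section \ref{sec:sys} sets up the equation and Section \ref{sec:space} the norms. Section \ref{sec:apriori} proves the energy identity and the basic bound. Section \ref{sec:high} treats higher derivatives. Section \ref{sec:NL} proves existence and uniqueness and recovers the norm $\X$.

\section{The Remainder System}\label{sec:sys}

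\subsection{Presentation of Equations}

Define
\[
\{g,h\}:=g_yh_x-g_xh_y,\qquad B(\Psi,\phi):=\{\Psi,D\phi\}+\{\phi,D\Psi\},\qquad\bar\Psi:=\int_0^y\ub .
\]
For $[U^\eps,V^\eps]=[\Psi_y,-\Psi_x]$, system \eqref{NSs} reads $\{\Psi,D\Psi\}-D\Delta_\eps\Psi=\eps^{-1/2}(D_2P^\eps,-D_1P^\eps)$. A pressure exists exactly when $D\cdot$ annihilates the left side. Hence \eqref{NSs}, \eqref{ans} is equivalent to
\begin{equation}\label{rem}
D\cdot\big(B(\bar\Psi,\psi)+\{\psi,D\psi\}-D\Delta_\eps\psi\big)=D\cdot f,\qquad\psi=D\psi=0\text{ on }\p\Q .
\end{equation}

For $10^3\le L\le\infty$ let
\[
\Q_L=(0,L)\times(0,L/\sqrt\eps),\quad\chi(x)=\chi_0(4x/L),\quad J=[1,L/2],\quad\Gamma=[0,2]\cup[L/4,L].
\]
When $L=\infty$ this means $\chi=1$, $J=[1,\infty)$ and $\Gamma=[0,2]$. We call $\phi$ \emph{clamped} if $\phi=D\phi=0$ on $\p\Q_L$. Put
\[
\LL_\psi\phi:=B(\bar\Psi,\phi)+\chi B(\psi,\phi)-D\Delta_\eps\phi .
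\]
Since $B(\psi,\psi)=2\{\psi,D\psi\}$, we approximate \eqref{rem}, for $L<\infty$ and $0\le t\le1$, by
\begin{equation}\label{Pt}
D\cdot\LL_{\psi/2}\psi=t\,D\cdot f,\qquad\psi\in H^3\cap H^2_0(\Q_L).
\end{equation}
The derivative of the left side with respect to $\psi$ is $D\cdot\LL_\psi$.

On a convex polygon, $\Delta^2:H^3\cap H^2_0\to H^{-1}$ is an isomorphism \cite[Corollary 7.3.2.5]{Grisvard}. In the variables $(x/\sqrt\eps,y)$ the domain $\Q_L$ is a square and $D$ is the gradient. By dilation,
\begin{equation}\label{H3}
\phi\in H^2_0(\Q_L),\quad\Delta_\eps^2\phi=D\cdot g\qquad\Longrightarrow\qquad\|D^3\phi\|\le C\|g\|,
\end{equation}
with an absolute constant. By local regularity up to a flat boundary \cite{ADN}, solutions of \eqref{Pt} lie in $H^{N+10}$ away from $x=0$ and $x=L$. This last fact is used only qualitatively.

\subsection{The Good Unknown}

\begin{lemma}\label{alg}
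Given $\Psi$, let $a=\Psi_y$, $b=-\Psi_x$, $T=a\p_x+b\p_y$ and $M=TD\Psi=(-\sqrt\eps\,Tb,\,Ta)$. Then
\begin{align}
B(\Psi,\phi)&=T(aDq)+\p_y(qM)&&\text{if }\phi=aq,\label{id1}\\
B(\Psi,\phi)&=a^2Dq+bD\phi_y+\phi_yD\Psi_x&&\text{if }\phi_x=aq.\label{id2}
\end{align}
\end{lemma}

\begin{proof}
Since $T=\{\Psi,\cdot\}$, the product rule gives
\[
B(\Psi,aq)=T(aDq)+q\big(TDa+\{a,D\Psi\}\big)+\big((Tq)Da+a\{q,D\Psi\}\big).
\]
The first bracket is $\p_y\{\Psi,D\Psi\}=M_y$. In the second the terms in $q_x$ cancel, which leaves $q_y(bD\Psi_y+aD\Psi_x)=q_yM$. Identity \eqref{id2} follows from $aD\phi_x-\phi_xDa=a^2Dq$.
\end{proof}

From now on we apply this to the flow
\[
\Psi=\bar\Psi+\kappa\psi,\qquad\kappa(x):=(1-\chi_0(x))\chi(x),\qquad a=\ub+\tilde u,\qquad\tilde u:=\kappa\psi_y .
\]
The cut-off $\kappa$ is supported in $J$. With $\RR\phi:=\chi B(\psi,\phi)-B(\kappa\psi,\phi)$, which vanishes for $x\notin\Gamma$,
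\begin{equation}\label{split}
\LL_\psi\phi=B(\Psi,\phi)-D\Delta_\eps\phi+\RR\phi .
\end{equation}

\section{The Space $\Y$}\label{sec:space}

\subsection{Definition of Norms}

On $\Q_L$ set $\|g\|_*^2:=\sup_{R\ge1}R^{-1}\int_{x<R}|g|^2$, and
\begin{align}
\|\psi\|_{\Y_0}&:=\|D\psi\|_*+\|D^2\psi\|+\sqrt\eps\,\|D^3\psi\|,\notag\\
\|\psi\|_\Y&:=\|\psi\|_{\Y_0}+\sum_{j=1}^N\Big(\|r^{j-\frac12}D\psi^{(j)}\|_J+\|r^jD^2\psi^{(j)}\|_J\Big)+\sum_{j=0}^{N-2}\|r^{j+1}\p_y^4\psi^{(j)}\|_J .\label{Ynorm}
\end{align}
By \eqref{soby}, this norm also controls $\|r^{j+\frac12}\p_y^3\psi^{(j)}\|_J$ for $j\le N-2$.

The norm of \cite{IM} plays no role until Section \ref{sec:X}. It is written there in the unknowns $(q_y,-q_x)$, where $q=\psi/\ub$, and is equivalent to
\begin{equation}\label{Xnorm}
\begin{aligned}
\|\psi\|_\X:={}&\sum_{n=0}^{11}\Big(\|\xi_nr^n\sqrt{\ub}\,D^2q^{(n)}\|+\|\xi_nr^n|\ub_{yy}|^{\frac12}Dq^{(n)}\|+\|\xi_nr^n(\sqrt{\ub_y}\,q_y^{(n)})|_{y=0}\|\Big)\\
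&+\sum_{n=1}^{11}\Big(\|\xi_nr^{n-\frac12}\ub Dq^{(n)}\|+\|\xi_nr^{n-\frac12}\sqrt{\ub}\,D^2q_y^{(n-1)}\|+\|\xi_nr^{n-\frac12}(\sqrt{\ub_y}\,q_{yy}^{(n-1)})|_{y=0}\|\Big)\\
&+\|r^{-\frac{101}{200}}\ub Dq\|+\eps\|D^2\psi_x\|+\eps\sum_{n=2}^{11}\|\tilde\xi_nD^2\psi^{(n)}\| .
\end{aligned}
\end{equation}
Here $\xi_0=1$. The other weights $\xi_n(x)$ and $\tilde\xi_n(x)$ are bounded and vanish for $x\le1$, and $\xi_n=1$ for $x\ge400$.\footnote{We read the weight $-\ub_{yy}$ of \cite{IM} as $|\ub_{yy}|$. We also give both components of $Dq$ the weight $r^{-101/200}$, as is done in the proof of the $X_0$ estimate there.} For $[u,v]=\eps^{-N_2/2}[\psi_y,-\psi_x]$ one sets $\|u,v\|_\X=\eps^{-N_2/2}\|\psi\|_\X$.

\subsection{Pointwise Decay Estimates}

\begin{lemma}\label{pw}
Let $\psi$ be clamped and let $\M=\|\psi\|_\Y$. For $x\in J$ and $j\le N-1$,
\begin{equation}\label{pw1}
r^j\|D\psi^{(j)}\|_y+r^{j+\frac12}\|D^2\psi^{(j)}\|_y+r^{j+\frac14}|D\psi^{(j)}|+\eps^{\frac14}r^{j-\frac12}|\psi^{(j)}|\lesssim\M .
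\end{equation}
Moreover,
\begin{align}
r^{j+\frac l2+\frac14}|\p_x^j\p_y^l\psi_y|&\lesssim\M&&(x\in J,\ j,l\le2),\label{pw2}\\
\|D\psi\|_y+\|D^2\psi\|_y+|D\psi|&\lesssim\eps^{-\frac12}\big(\|D^2\psi\|+\eps\|D^2\psi_x\|\big)\le\eps^{-\frac12}\M&&(x\le400).\label{pw3}
\end{align}
\end{lemma}

\begin{proof}
The first two terms of \eqref{pw1} are bounded by \eqref{sobx}; for $D\psi$ itself this uses $\|D\psi\|_*$. The third term then follows from \eqref{soby}, and \eqref{pw2} is proved in the same way. Next, $\sqrt\eps\|\psi^{(j)}\|_y\lesssim r^{1-j}\M$. For $j\ge1$ this is because $\sqrt\eps\psi^{(j)}=D_1\psi^{(j-1)}$, and for $j=0$ because $\sqrt\eps\|\psi\|_y\le\int_0^x\|D\psi\|_y\le r\|D\psi\|_*$. The inequality $|\psi^{(j)}|^2\le2\|\psi^{(j)}\|_y\|\psi_y^{(j)}\|_y$ now bounds the fourth term. For \eqref{pw3}, use $\|D\psi\|_y\le\int_0^x\|D\psi_x\|_y$ and $\|D^2\psi\|_y^2\lesssim\|D^2\psi\|(\|D^2\psi\|+\|D^2\psi_x\|)$.
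\end{proof}

Call $\psi$ \emph{admissible} if it is clamped, of class $C^5$ up to the boundary for $x\in J$, and $\|\psi\|_\Y\le\delta\eps$. For such $\psi$ define
\[
\beta(x):=\sqrt\delta\,\big(r^{-\frac1{20}}+1_\Gamma\big)+\eps^{-\frac14}\big(r\|\tilde u_x\|_y+\sqrt r\,\|\tilde u_y\|_y+r\|\tilde u_{yy}\|_y\big),\qquad\gamma:=\zz^{-1}+\beta .
\]
The function $\beta$ will measure all errors. Note that $\delta r^{-1/5}\le\beta^2$ and $\sqrt{\eps/r}\le\beta^2$.

\begin{lemma}\label{coef}
Let $\psi$ be admissible. Then
\begin{gather}
\sum_{k\ge0}\ \sup_{2^k\le r\le2^{k+1}}\beta^2\lesssim\delta,\label{sum}\\
r^{j+\frac l2}|\p_x^j\p_y^l(a-\ub_*)|\lesssim\delta r^{-\frac15}\quad(j+l\le2),\qquad r^{\frac12}|b|+r^{\frac32}|b_x|\lesssim1,\label{ab}\\
a\sim\min(z,1),\quad a_y|_{y=0}\sim r^{-\frac12},\quad r|a_x|\lesssim a,\quad r^{j+\frac l2}|\p_x^j\p_y^la|\lesssim\gamma^2\quad(1\le j+l\le2),\label{a2}\\
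\sqrt r\,\|\RR\phi\|_y\lesssim\delta\,1_\Gamma\big(\|D^2\phi\|_y+r^{-\frac12}\|D\phi\|_y\big).\label{R}
\end{gather}
\end{lemma}

\begin{proof}
The set $\Gamma$ meets a bounded number of dyadic intervals. Each of $g=\sqrt r\,\tilde u_x$, $\tilde u_y$, $\sqrt r\,\tilde u_{yy}$ has $\|g\|+\|rg_x\|\lesssim\|\psi\|_\Y$. Here the terms of size $r^{-1/2}1_\Gamma|\psi_y|$, which come from derivatives of $\kappa$, are bounded by $\|D\psi\|_*$. Summing the square of \eqref{sobx} gives \eqref{sum}.

Estimate \eqref{ab} follows from \eqref{hyp} and Lemma \ref{pw}. It implies \eqref{a2}, by the properties of $\Theta$ and because $a$ and $a_x$ vanish at $y=0$.

Finally, $\RR\phi=\chi_0(x)B(\psi,\phi)-\big(B(\kappa\psi,\phi)-\kappa B(\psi,\phi)\big)$, so
\[
|\RR\phi|\lesssim1_{x\le2}\,\eps^{-\frac12}\big(|D\psi||D^2\phi|+|D^2\psi||D\phi|\big)+1_{\Gamma\cap J}\,r^{-1}\big(|\psi||D^2\phi|+(|D\psi|+r^{-1}|\psi|)|D\phi|\big).
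\]
Apply \eqref{pw3} and \eqref{soby} to the first part, and \eqref{pw1} to the second.
\end{proof}

\subsection{Hardy-type Inequalities}

Let $\psi$ be admissible. Let $\phi$ be of class $H^3$ over a bounded $x$-interval, with $\phi=\phi_y=0$ at $y=0$, and put $q=\phi/a$. The formula $\phi/y=\int_0^1\phi_y(x,\lambda y)\ud\lambda$ and Minkowski's inequality give
\begin{equation}\label{div}
\|\p_x^j\p_y^l(\phi/y)\|_{L^2(0,y_0)}\le2\|\p_x^j\p_y^{l+1}\phi\|_{L^2(0,y_0)}\qquad\text{for every }y_0 .
\end{equation}
Hence $q\in H^2$, and on $y=0$ we have $q=q_x=0$ and $\phi_{yy}=2a_yq_y$. Define four functions of $x$:
\begin{gather*}
p_0=\sqrt\eps\,r^{-\frac32}\|q\|_y,\qquad p_1=r^{-\frac12}\|Dq\|_y,\qquad s=\beta\,(p_0+p_1),\\
p_2^2=\int\Big(a|D^2q|^2-\tfrac12\ub_{*yy}|Dq|^2\Big)\ud y+a_yq_y^2\big|_{y=0}.
\end{gather*}
Every term of $p_2^2$ is nonnegative.

\begin{lemma}\label{slice}
Let $\bar q=|Dq|+|q|/y$ and $0<\eta\le1$. Then
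\begin{gather}
r^{-\frac12}\|1_{z\le\eta}\,\bar q\|_y\lesssim\eta^{\frac14}p_2,\qquad r^{-\frac12}\|\zz^{-2}\bar q\|_y\lesssim p_2,\label{s1}\\
\|q/\sqrt a\|_{L^\infty_y}\lesssim\eps^{-\frac14}r\,(p_0+p_1),\qquad\sqrt\eps\,r^{-\frac32}\|\gamma^2q/a\|_y\lesssim\beta s,\label{s2}\\
r^{-\frac12}\|D\phi\|_y\lesssim p_1+s,\qquad\|D^2\phi\|_y\lesssim p_2+s.\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
Regard $g=Dq$ as a function of $z$. Since $-\ub_{*yy}\sim r^{-1}$ on $1\le z\le2$,
\[
\int\min(z,1)|g_z|^2\ud z+\int_1^2|g|^2\ud z\lesssim\sqrt r\,p_2^2 .
\]
Integrating $g_z$ from a suitable point of $[1,2]$ and using Cauchy--Schwarz, we get $|g|\lesssim r^{1/4}(z^{-1/4}+z^{1/2})p_2$. The average $q/y$ of $q_y$ obeys the same bound. This gives \eqref{s1}.

For the first part of \eqref{s2}, use $q^2\le y\|q_y\|_y^2$ when $z\le1$, and $q^2\le2\|q\|_y\|q_y\|_y$ when $z\ge1$. For the second, $\gamma^2/a\lesssim z^{-1}+\beta^2$, so \eqref{hardy} bounds the left side by $C(\sqrt{\eps/r}\,p_1+\beta^2p_0)$.

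For \eqref{s3}, expand the derivatives of $\phi=aq$. The terms $\sqrt\eps a_xq$, $\sqrt\eps a_{xy}q$ and $\eps a_{xx}q$ are covered by \eqref{a2} and the second part of \eqref{s2}. The first part of \eqref{s2} gives $r^{-1/2}\|\tilde u_yq\|_y+\|\tilde u_{yy}q\|_y\lesssim s$. Also $|\ub_yq|\lesssim|q|/y$. Finally,
\[
|Da||Dq|+|\ub_{yy}q|\lesssim r^{-\frac12}(\zz^{-2}+\beta^2)\,\bar q,
\]
and the $L^2_y$ norm of this is $\lesssim p_2+s$ by \eqref{s1} and \eqref{hardy}.
\end{proof}

\section{Global \textit{a-priori} Bounds}\label{sec:apriori}

\subsection{The Energy Identity}

For a weight $w=w(x)\ge0$ put $\bar w=w+r|w'|+r^2|w''|$ and
\[
G_w:=-\frac12\int w'a^2\big(q_y^2+3\eps q_x^2\big)+\frac\eps2\int w'''a^2q^2 .
\]

\begin{lemma}\label{energy}
Let $\psi$ be admissible, and let $w\ge0$ be smooth on $[0,L]$ with bounded support. Let $\phi$ be clamped and of class $H^3$ over the support of $w$, and let $q=\phi/a$. Then
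\begin{equation}\label{EI}
\int\LL_\psi\phi\cdot D(wq)=\int wp_2^2+G_w+O\Big(\int\bar w\,s\,(s+p_2)\Big).
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{split}, and write $\approx$ for equality up to the error in \eqref{EI}. Since $q\in H^2$, the integrations by parts below are legitimate, and only $y=0$ can contribute a boundary term. We have
\begin{equation}\label{Dwq}
\|D(wq)\|_y\lesssim\bar w\sqrt r\,(p_0+p_1).
\end{equation}
Together with \eqref{R}, \eqref{s3} and $\delta1_\Gamma\le\beta^2$, this gives $\int\RR\phi\cdot D(wq)\approx0$.

\step{Step 1: Transport Terms.} We use \eqref{id1}. The field $(a,b)$ is divergence free and vanishes on $y=0$, so $T$ is skew-symmetric. Hence
\begin{align*}
\int T(aDq)\cdot D(wq)&=\frac12\int(wTa-w'a^2)|Dq|^2-\eps\int aq_x\,T(w'q)\\
&=\frac12\int w(Ta)|Dq|^2+G_w+\eps\int\big(w''aa_xq^2-w'abq_xq_y\big).
\end{align*}
By \eqref{ab}, \eqref{a2} and \eqref{s2}, the last term is at most $C\int\bar w(p_0\beta s+\sqrt{\eps/r}\,p_1^2)\approx0$.

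Next, $M_1=-\sqrt\eps(ab_x-ba_x)$ and $\p_yM_1=-\sqrt\eps(a_yb_x-aa_{xx}+a_x^2-ba_{xy})$. Thus $|M_1|\lesssim\sqrt\eps\,r^{-3/2}$ and $|\p_yM_1|\lesssim\sqrt\eps\,r^{-2}\gamma^2$. By \eqref{s2}, $\sqrt r\,\|\p_y(qM_1)\|_y\lesssim\beta s$. Using \eqref{Dwq} and $M_2=Ta$, we get
\[
\int\p_y(qM)\cdot D(wq)\approx-\int w(Ta)\,qq_{yy}.
\]

\step{Step 2: Diffusive Terms.} By Green's formula and $\phi_{yy}=2a_yq_y$ on $y=0$,
\[
-\int D\Delta_\eps\phi\cdot D(wq)=\int D^2\phi:D^2(wq)+2\int_{y=0}wa_yq_y^2 .
\]
We have $\|D^2(wq)-wD^2q\|_y\lesssim\bar w\sqrt{\eps/r}\,(p_0+p_1)\lesssim\bar ws$. By \eqref{s3} we may therefore replace $D^2(wq)$ by $wD^2q$. Now
\[
D^2\phi:D^2q=a|D^2q|^2+a_y\p_y|Dq|^2+a_{yy}qq_{yy}+\big[2\sqrt\eps\,a_xDq\cdot D_1Dq+2\eps a_{xy}qq_{xy}+\eps^2a_{xx}qq_{xx}\big].
\]
By \eqref{a2}, the bracket is at most $C\sqrt\eps\,\big(r^{-1}|Dq|+r^{-3/2}\gamma^2|q|/a\big)\sqrt a\,|D^2q|$. Its integral in $y$ is $O(sp_2)$ by \eqref{s2}. Integrating the second term by parts, we find
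\[
-\int D\Delta_\eps\phi\cdot D(wq)\approx\int w\big(a|D^2q|^2-a_{yy}|Dq|^2+a_{yy}qq_{yy}\big)+\int_{y=0}wa_yq_y^2 .
\]

\step{Step 3: Cancellation.} Let $Z=Ta-a_{yy}$ be the defect of $(a,b)$ in the Prandtl equation. Steps 1 and 2 add up to
\[
\int\LL_\psi\phi\cdot D(wq)\approx\int wp_2^2+G_w+\frac12\int w\big(Z-(a-\ub_*)_{yy}\big)|Dq|^2-\int wZqq_{yy}.
\]
Since Blasius has no defect,
\[
Z=T(a-\ub_*)-(a-\ub_*)_{yy}+(a-\ub_*)\ub_{*x}+(b-\vb_*)\ub_{*y}.
\]
Incompressibility and \eqref{ab} give $|b-\vb_*|\lesssim\delta yr^{-6/5}$. Hence $|Z|+|(a-\ub_*)_{yy}|\lesssim\delta r^{-6/5}\le\beta^2/r$, and the third term is $\approx0$.

For the last term let $\bar Z=\ub\ub_x+\vb\ub_y-\ub_{yy}$. The same formula with $(\ub,\vb)$ in place of $(a,b)$, and \eqref{hyp}, give $|\bar Z|+y|\bar Z_y|\lesssim\beta^2/r$. So, by \eqref{hardy},
\[
-\int w\bar Zqq_{yy}=\int w(\bar Zq_y^2+\bar Z_yqq_y)\approx0 .
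\]
What is left is $Z-\bar Z=T\tilde u-\tilde u_{yy}+\tilde u\ub_x-(\kappa\psi)_x\ub_y$. We have $r|\ub_x|\lesssim z^{-1}+\beta^2$, $y|\ub_y|\lesssim1$ and $\|\tilde u\|_y\lesssim\eps$. With \eqref{hardy} and the definition of $\beta$, these yield $r\|Z-\bar Z\|_y\lesssim\eps^{1/4}\beta$. By \eqref{s2},
\[
\int|(Z-\bar Z)qq_{yy}|\ud y\le\|Z-\bar Z\|_y\,\|q/\sqrt a\|_{L^\infty_y}\,p_2\lesssim sp_2 .\qedhere
\]
\end{proof}

\subsection{$\Y_0$ Estimates}

\begin{lemma}\label{pos}
Let $w=R/(R+x)$ with $R\ge1$, and let $\phi=aq$ be clamped, with $\int|w'||Dq|^2<\infty$. Then, for some $c_0>0$,
\[
\frac12\int wp_2^2+G_w\ge c_0\int|w'||Dq|^2-C\int ws^2 .
\]
\end{lemma}

\begin{proof}
Here $w'<0$ and $w'''=-6|w'|(R+x)^{-2}$. By \eqref{hardy} with $k=2$,
\[
-\frac\eps2\int w'''\phi^2\le\frac43\,\eps\int|w'|\phi_x^2\le\frac75\,\eps\int|w'|a^2q_x^2+C\eps\int|w'|a_x^2q^2 .
\]
Since $|w'|\le w/r$, the last term is $\lesssim\int ws^2$ by \eqref{s2}. As $\frac32-\frac75=\frac1{10}$, we obtain $G_w\ge\frac1{10}\int|w'|a^2|Dq|^2-C\int ws^2$. Finally, $\|Dq\|_y^2\lesssim\|aDq\|_y^2+rp_2^2$ by \eqref{s1}.
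\end{proof}

\begin{proposition}\label{base}
Let $L<\infty$ and let $\psi$ be admissible. If $\phi\in H^3\cap H^2_0(\Q_L)$ solves $D\cdot\LL_\psi\phi=D\cdot g$, then
\[
\|\phi\|_{\Y_0}+\|p_2\|+\|Dq\|_*\lesssim\|r^{\frac{11}{20}}g\| .
\]
\end{proposition}

\begin{proof}
Let $\Lambda=\|p_2\|+\|Dq\|_*$, which is finite. Since $\sqrt\eps\|q\|_y\le r\|Dq\|_*$, the $L^2$ norm of $p_0+p_1$ on each interval $2^k\le r\le2^{k+1}$ is $\lesssim\Lambda$. By \eqref{sum},
\[
\|s\|^2\lesssim\delta\Lambda^2,\qquad\|r^{-\frac1{20}}(p_0+p_1)\|\lesssim\Lambda .
\]
Test the equation with $wq\in H^1_0$, where $w=R/(R+x)$, so that $\bar w\lesssim w\le1$. Lemmas \ref{energy} and \ref{pos}, with \eqref{Dwq} and Young's inequality, give
\[
\int wp_2^2+\int|w'||Dq|^2\lesssim\|r^{\frac{11}{20}}g\|\Lambda+\delta\Lambda^2 .
\]
For $x<R$ we have $w\ge\frac12$ and $|w'|\ge1/(4R)$. Taking the supremum over $R$, with $\delta$ small, yields $\Lambda\lesssim\|r^{11/20}g\|$. By \eqref{s3}, $\|D\phi\|_*+\|D^2\phi\|\lesssim\Lambda$.

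It remains to apply \eqref{H3} to $\Delta_\eps^2\phi=D\cdot(B(\Psi,\phi)+\RR\phi-g)$. We have
\[
\sqrt\eps\,|B(\Psi,\phi)|\lesssim|D^2\phi|+(y^{-1}+\beta r^{-\frac12})|D\phi| .
\]
This expression and $\RR\phi$ have $L^2$ norm $\lesssim\Lambda$, by \eqref{hardy}, \eqref{sum} and \eqref{R}.
\end{proof}

\section{Higher Order Estimates}\label{sec:high}

In this section $L<\infty$, $\rho\le\eps$, and $\psi$ is an admissible solution of \eqref{Pt}. The number $\delta$ is fixed and constants may depend on it, so that
\[
r^{-\frac1{20}}+1_\Gamma\lesssim\beta\le\gamma\lesssim1 .
\]
Put $\M=\|\psi\|_\Y$ and $A=\rho+\eps^{-1/4}\M^2\lesssim\eps$. Our aim is $\M\lesssim A$. Let $I_\tau=(\tau,(1-\tau)L)$ for $0\le\tau\le\frac14$; this interval contains $J$. Define $m_{-1}=0$ and
\[
m_n(x)=\beta r^{-\frac12}\|D\psi\|_y+\sum_{j=1}^nr^{j-\frac12}\|D\psi^{(j)}\|_y+\sum_{j=0}^nr^j\|D^2\psi^{(j)}\|_y .
\]
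Proposition \ref{base}, applied with the admissible function $\psi/2$, and \eqref{sum} give
\begin{equation}\label{m0}
\|m_0\|\lesssim\|\psi\|_{\Y_0}\lesssim\rho,\qquad\|m_N\|_J\lesssim\M .
\end{equation}
Since $\gamma/a\lesssim z^{-1}+\beta$ and $1/a\lesssim z^{-1}+1$, Hardy's inequality gives
\begin{equation}\label{mj}
r^{-\frac12}\|\gamma D\psi/a\|_y\lesssim m_0,\qquad r^{j-\frac12}\|D\psi^{(j)}/a\|_y\lesssim m_j\quad(j\ge1).
\end{equation}
The factor $\gamma$ is needed in the first bound because $\Y$ does not control $\|r^{-1/2}D\psi\|$. To compensate for it, we measure a vector $g$ through $g^\sharp:=(g_1/\gamma,\,g_2)$. Note that $|g|\lesssim|g^\sharp|$.

\subsection{Commutators}

\begin{lemma}\label{comm}
For $0\le n\le N$ we have $D\cdot\LL_\psi\psi^{(n)}=D\cdot F^n$, where, for $I=I_\tau$ and $\tau>0$,
\[
\|r^{n+\frac12}(F^n)^\sharp\|_I\lesssim A+\big(1+\eps^{-\frac12}\|m_{n-1}\|_I\big)\|m_n\|_I .
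\]
\end{lemma}

\begin{proof}
We have $F^0=tf+\chi\{\psi,D\psi\}$. For $n\ge1$, the Leibniz rule shows that $F^n-tf^{(n)}$ is a linear combination of
\[
B(\bar\Psi^{(j)},\psi^{(k)})\quad(j+k=n,\ j\ge1),\qquad\chi^{(i)}\{\psi^{(j)},D\psi^{(k)}\}\quad(i+j+k=n,\ j,k<n).
\]
The forcing contributes $O(\rho)$, since $1/\gamma\lesssim r^{1/20}$.

\step{Step 1: Linear Terms.} With $\phi=\psi^{(k)}$, the two components of $B(\bar\Psi^{(j)},\phi)$ are
\begin{gather*}
\ub^{(j)}D_1\phi_x+\sqrt\eps\,\vb^{(j)}\phi_{xy}-\sqrt\eps\,\vb^{(j+1)}\phi_y-\ub^{(j+1)}D_1\phi,\\
\ub^{(j)}\phi_{xy}+\vb^{(j)}\phi_{yy}+\ub^{(j+1)}\phi_y-\ub_y^{(j)}\phi_x .
\end{gather*}
For $j\ge1$ we have $r^j|\ub^{(j)}|\lesssim\gamma^2$, $r^j|\vb^{(j)}|\lesssim r^{-1/2}\lesssim\gamma^2$ and $r^jy|\ub_y^{(j)}|\lesssim1$. Therefore
\[
r^{n+\frac12}|B(\bar\Psi^{(j)},\phi)^\sharp|\lesssim r^{k+\frac12}\big(|D\phi_x|+|\phi_x|/y\big)+r^k|D^2\phi|+r^{k-\frac12}\gamma|D\phi| .
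\]
The $L^2_y$ norm of the right side is $\lesssim m_n$.

\step{Step 2: Quadratic Terms.} These are supported in $x\le L/2$, and $|\chi^{(i)}|\lesssim r^{-i}$. On $J$ we use
\[
|\{\psi^{(j)},D\psi^{(k)}\}^\sharp|\lesssim r^{\frac1{20}}|D\psi^{(j)}||D\psi^{(k+1)}|+|\psi^{(j+1)}||\psi_{yy}^{(k)}| .
\]
Multiply by $r^{j+k+1/2}$ and take the $L^2_y$ norm. By \eqref{pw1}, the first product contributes $O(\M m_N)$. If $j+1<N$, the second contributes $O(\eps^{-1/4}\M m_N)$. If $j+1=N$, the same bound follows from $r^{k+1/2}\|\psi^{(k)}_{yy}\|_y\lesssim\M$ and
\[
|\psi^{(N)}|^2\le2\eps^{-\frac12}\|D\psi^{(N-1)}\|_y\|D\psi^{(N)}\|_y\lesssim\eps^{-\frac12}r^{2-2N}m_N^2 .
\]
So the contribution of $J$ is $\lesssim\eps^{-1/4}\M^2\le A$.

On $(\tau,1)$ we use $|\{\psi^{(j)},D\psi^{(k)}\}|\lesssim\eps^{-1/2}|D\psi^{(j)}||D^2\psi^{(k)}|$. Let $n\ge1$. Then $|D\psi^{(j)}|\lesssim\|m_n\|_I$ by \eqref{soby} and \eqref{sobx}, while $\|D^2\psi^{(k)}\|_I\le\|m_{n-1}\|_I$. If $n=0$, then $\eps^{-1/2}|D\psi|\lesssim1$ by \eqref{pw3}.
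\end{proof}

\subsection{Tangential Derivatives}

\begin{lemma}\label{tang}
Let $\tau_n=n/(4N)$. Then $\|m_n\|_{I_{\tau_n}}\lesssim A$ for $0\le n\le N$.
\end{lemma}

\begin{proof}
The case $n=0$ is \eqref{m0}. Assume the claim for $n-1$. Take $q=\psi^{(n)}/a$, and for $\tau_{n-1}<\tau\le\tau_n$ define the finite, nonincreasing function
\[
\E(\tau)=A+\|r^n(p_1+p_2)\|_{I_\tau}.
\]
Put $\gamma_1=\gamma$, and $\gamma_n=1$ for $n\ge2$. Since $\sqrt\eps\,q=D_1\psi^{(n-1)}/a$, estimate \eqref{mj} and the induction hypothesis give
\begin{equation}\label{low}
\sqrt\eps\,\|r^{n-\frac32}\gamma_nq\|_{I_\tau}+\|r^n\beta p_0\|_{I_\tau}\lesssim A .
\end{equation}
Then \eqref{s3} and Lemma \ref{comm} give
\begin{equation}\label{FF}
\|m_n\|_{I_\tau}+\|r^{n+\frac12}(F^n)^\sharp\|_{I_\tau}\lesssim\E(\tau),\qquad\|r^{n-\frac12}(F^{n-1})^\sharp\|_{I_\tau}\lesssim A .
\end{equation}
It suffices to prove $\E(\tau_n)\lesssim A$. Fix $d>0$ with $\tau+2d\le\tau_n$, and let $S=A+\|r^np_1\|_{I_{\tau+d}}$. The cut-offs $\zeta(x)$ below take values in $[0,1]$ and satisfy $|\zeta^{(k)}|\lesssim(dr)^{-k}1_\Gamma$ for $k\ge1$.

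\step{Step 1: The Energy Identity.} Let $\zeta=1$ on $I_{\tau+2d}$ and $\zeta=0$ outside $I_{\tau+d}$. Apply Lemma \ref{energy} to $\psi^{(n)}$ with $w=r^{2n}\zeta$. We have $\bar w\lesssim d^{-2}r^{2n}$ and $|w'''|\lesssim d^{-3}r^{2n-3}\gamma_n^2$. For $n=1$ the latter holds because $(r^2)'''=0$, so that $w'''$ is supported in $\Gamma$. By \eqref{low},
\[
|G_w|\lesssim d^{-3}S^2,\qquad\int\bar ws(s+p_2)\lesssim d^{-2}S\,\E(\tau).
\]
Also, by \eqref{low} and \eqref{FF},
\[
\Big|\int F^n\cdot D(wq)\Big|\le\int w|F^n||Dq|+\int|w'|\,\frac{|F^n_1|}\gamma\,\sqrt\eps\,\gamma|q|\lesssim d^{-1}S\,\E(\tau).
\]
Consequently
\begin{equation}\label{st1}
\E(\tau+2d)^2\lesssim d^{-3}S\,\E(\tau).
\end{equation}

\step{Step 2: The Estimate Away from the Wall.} Let $\phi=\psi^{(n-1)}$, so that $\phi_x=aq$. By \eqref{id2}, the equation for $\phi$ is
\begin{equation}\label{ray}
D\cdot(a^2Dq)=\Delta_\eps^2\phi+D\cdot g,\qquad g=F^{n-1}-\RR\phi-\phi_yD\Psi_x-bD\phi_y .
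\end{equation}
We claim that
\begin{equation}\label{g}
\|r^{n-\frac12}g\|_{I_\tau}\lesssim A,\qquad\|r^{n-\frac12}g_1/\gamma\|_{I_\tau}\lesssim\E(\tau).
\end{equation}
For the first three terms of $g$, both norms are $\lesssim A$, by \eqref{FF}, \eqref{R}, \eqref{mj} and $|D\Psi_x|\lesssim\gamma^2/r$. For the fourth, use $|bD\phi_y|\lesssim r^{-1/2}|D^2\phi|$ and $|bD_1\phi_y|/\gamma\lesssim|D\psi^{(n)}|$.

Now let $\zeta=1$ on $I_{\tau+d}$ and $\zeta=0$ outside $I_\tau$. For $0<\eta\le\frac12$ put $W=r^{2n-1}\zeta(x)\,(1-\chi_0(z/\eta))$. Testing \eqref{ray} with $Wq\in H^2_0$ gives
\[
\int Wa^2|Dq|^2=-\int W_ya^2qq_y+\frac\eps2\int(W_xa^2)_xq^2-\int\Delta_\eps\phi\,\Delta_\eps(Wq)+\int g\cdot D(Wq).
\]
We bound the four terms in turn, writing $\E=\E(\tau)$.
\begin{itemize}
\item On the support of $W_y$ we have $z\le2\eta$, $a\lesssim\eta$ and $y|W_y|\lesssim r^{2n-1}$. By \eqref{s1}, the first term is $O(\eta^{5/2}\E^2)$.
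\item We have $|(W_xa^2)_x|\lesssim d^{-2}r^{2n-3}\gamma_n^2$. For $n=1$ this holds because $r''=0$, so at least one derivative falls on $\zeta$, $\chi_0(z/\eta)$ or $a$. By \eqref{low}, the second term is $O(d^{-2}A^2)$.
\item Since $a\gtrsim\eta$ on the support of $W$, we have $\|D^2(Wq)\|_y\lesssim(d\eta)^{-2}r^{2n-1}(p_2+p_1+r^{-1/2}p_0)$. As $r^{n-1}\|D^2\phi\|_y\le m_{n-1}$, the third term is $O((d\eta)^{-2}A\E)$.
\item The fourth integrand is at most $Cr^{2n-1}|g|(|Dq|+|q|/y)+Cd^{-1}r^{2n-2}\sqrt\eps\,|g_1q|$. By \eqref{g} and \eqref{low}, its integral is $O(d^{-1}A\E)$.
\end{itemize}
To bound $S$, use $a\gtrsim\eta$ for $z\ge2\eta$, and \eqref{s1} for $z\le2\eta$. The result is
\begin{equation}\label{st2}
S^2\lesssim\sqrt\eta\,\E(\tau)^2+d^{-2}\eta^{-4}A\,\E(\tau).
\end{equation}

\step{Step 3: Absorption.} Square \eqref{st1}, insert \eqref{st2}, and let $\eta$ be a small multiple of $d^{12}$. Then $\E(\tau+2d)^4\le\frac1{16}\E(\tau)^4+Cd^{-56}A\,\E(\tau)^3$, and so
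\[
\E(\tau+2d)\le\tfrac12\E(\tau)+Cd^{-56}A .
\]
We iterate downwards from $\tau_n$, as in \cite{GG}, with $d_i=(0.99)^i/(1600N)$. The points reached stay above $\tau_n-1/(8N)$, where $\E$ is bounded. Since $(0.99)^{56}>\frac12$, we conclude that $\E(\tau_n)\le CA\sum_{i\ge0}2^{-i}d_i^{-56}\lesssim A$.
\end{proof}

\subsection{The Complete $\Y$ Estimate}

\begin{proposition}\label{apriori}
There is $C_1$, independent of $\eps$, $L$ and $t$, such that for small $\eps$ every admissible solution of \eqref{Pt} has $\|\psi\|_\Y\le C_1\rho$.
\end{proposition}

\begin{proof}
Lemma \ref{tang} gives $\|m_N\|_J\lesssim A$, so only $\p_y^4\psi^{(j)}$ remains to be estimated. In terms of $\omega=\Delta_\eps\psi$, equation \eqref{Pt} is
\[
\omega_{yy}=(\vb-\chi\psi_x)\omega_y-tD\cdot f+\Big[(\ub+\chi\psi_y)\omega_x-\eps\omega_{xx}-\psi_x\Delta_\eps\ub-\psi_y\Delta_\eps\vb+\eps\chi'\{\psi,\psi_x\}\Big].
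\]
Apply $r^{j+1}\p_x^j$ with $j\le N-2$, for $x\in J$. By \eqref{hyp}, \eqref{pw1} and $\vb_{yy}=-\ub_{xy}$, the bracket contributes at most
\[
C\sum_{i\le j+2}r^i|D^2\psi^{(i)}|+C\sum_{i\le j}r^i\Big(\sqrt r\,\frac{|\psi^{(i+1)}|}y+|D\psi^{(i+1)}|+\Big(\frac1y+\frac1r\Big)|D\psi^{(i)}|\Big).
\]
The $L^2_y$ norm of this is $\lesssim m_N$. Also $r^{i+1/2}|\p_x^i(\vb-\chi\psi_x)|\lesssim1$ for $i\le N-2$. Hence $\Omega_l:=\sum_{j\le N-2}\|r^{j+l/2}\p_y^l\omega^{(j)}\|_J$ satisfies $\Omega_2\lesssim\Omega_1+A$ and $\Omega_0\lesssim A$. By \eqref{soby}, $\Omega_2\lesssim A$. Since $\p_y^4\psi=\omega_{yy}-\eps\psi_{xxyy}$, we arrive at
\[
\M\lesssim A\le\rho+\eps^{\frac34}\M .
\]
For small $\eps$ the last term is absorbed.
\end{proof}

\section{Nonlinear Analysis}\label{sec:NL}

\subsection{Existence}

Choose $c'\le1$ with $C_1c'\le\delta/2$, and fix $L<\infty$. Let $\mathcal T$ be the set of $t\in[0,1]$ for which \eqref{Pt} has a solution with $\|\psi\|_\Y\le C_1\rho$. It contains $0$. It is closed, by weak compactness in $H^3$, the compact embedding $H^3\subset W^{2,4}$, and lower semicontinuity of the norm.

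It is also open. At such a solution, $D\cdot\LL_\psi:H^3\cap H^2_0\to H^{-1}$ is a compact perturbation of the isomorphism $-\Delta_\eps^2$. It is injective by Proposition \ref{base}, and hence invertible. The implicit function theorem provides solutions for nearby $t$, which depend continuously on $t$ in $H^3$. They are bounded in $H^{N+10}$ over $J$, so by interpolation they are also continuous in $\Y$. They are therefore admissible, and Proposition \ref{apriori} applies to them. Thus $1\in\mathcal T$.

Let $L\to\infty$. A subsequence of these solutions converges weakly in $H^3$ on bounded sets. The limit $\psi$ solves \eqref{rem} and has $\|\psi\|_\Y\le C_1\rho$. By local regularity it is admissible for $L=\infty$. For $x\le1$ we have $a=\ub$, so Proposition \ref{base} and \eqref{div} also give, in the limit,
\begin{equation}\label{inflow}
\|p_1+p_2\|_{(0,1)}\lesssim\rho\qquad\text{for }q=\psi/\ub .
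\end{equation}
Lemma \ref{pw} gives \eqref{decay}, and it gives \eqref{U} once $c'$ is small compared with $c$. Finally, $D\psi\to0$ as $y\to\infty$, because $D\psi$ is $H^2$ over bounded $x$-intervals.

\subsection{Uniqueness}

Take $L=\infty$ and let $\psi$ be the solution just found. Let $\hat\psi$ be another solution in the class \eqref{U}. Over bounded $x$-intervals, $\hat\psi\in H^2$ and $D\hat\psi\in L^\infty$. Applying \eqref{H3} with a partition of unity shows that $\hat\psi\in H^3$ there. The difference $\phi=\hat\psi-\psi$ solves $D\cdot\LL_\psi\phi=-D\cdot\{\phi,D\phi\}$. Put $q=\phi/a$. By \eqref{U} and \eqref{s3},
\begin{equation}\label{nl}
\sqrt r\,\|\{\phi,D\phi\}\|_y\lesssim c\big(\|D^2\phi\|_y+r^{-\frac12}\|D\phi\|_y\big)\lesssim c\,(p_0+p_1+p_2).
\end{equation}
The constants in this subsection come from Sections \ref{sec:space} and \ref{sec:apriori}, so they do not depend on $\delta$.

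We first check that $\Pi:=\int r^{-1}p_1^2=\|r^{-1}Dq\|^2$ is finite. In $Dq=D\phi/a-\phi Da/a^2$, use Hardy's inequalities for $z\le1$. For $z\ge1$, use $r|a_x|+y|\ub_y|\lesssim1$ and $\|\phi\tilde u_y\|_y\lesssim r^{-1/2}\|\phi\|_{L^\infty_y}$. This gives
\[
\|Dq\|_y\lesssim r^{-1}\|\phi\|_y+\|D\phi\|_y+\sqrt r\,\|D^2\phi\|_y .
\]
Since $D^2\phi\in L^2$, Hardy's inequality in $x$ shows that $\Pi<\infty$. It also shows that $\int r^{-1}p_0^2\le\Pi$.

Apply Lemma \ref{energy} with $w=r^{-1}\chi_0(x/\ell)^4$, where $\ell\ge1$. Then $\bar w^2\lesssim w/r$. By \eqref{nl}, \eqref{Dwq}, $\beta\lesssim\sqrt\delta$ and Young's inequality,
\[
\frac12\int wp_2^2+G_w\le C(c+\sqrt\delta)\,\Pi .
\]
Let $\ell\to\infty$, using monotone convergence in the first term and dominated convergence in $G_w$. The inequality then holds for $w=1/r$. Lemma \ref{pos} with $R=1$ gives $c_0\Pi\le C(c+\sqrt\delta)\Pi$. For small $c$ and $\delta$ we get $\Pi=0$, and so $\hat\psi=\psi$.

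\subsection{Comparison with the Space $\X$}\label{sec:X}

\begin{lemma}\label{compare}
Let $N\ge15$.
\begin{itemize}
\item[(i)] The solution $\psi$ constructed above has $\|\psi\|_\X\lesssim\rho$.
\item[(ii)] Let $\hat\psi$ be clamped, with $\hat\psi_x\to0$ as $x\to\infty$ and $\|\hat\psi\|_\X\le\eps^2$. For small $\eps$ it belongs to the class \eqref{U}.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h=\zz^{-2}+r^{-1/5}$ and
\[
[g]_j:=r^{j-\frac12}h\,\big(|Dg^{(j)}|+|g^{(j)}|/y+\sqrt\eps\,|g^{(j)}|/r\big).
\]
Let $\mu=\ub$ on $\Q$, or $\mu=1/\ub$ on $\{z\ge1\}$. In both cases $r^j|\mu^{(j)}|\lesssim\mu\lesssim1$, and $|\p_x^j\p_y^l\mu|\lesssim hr^{-j}(\sqrt r+y)^{-l}$ for $j+l\ge1$. The Leibniz rule gives
\begin{equation}\label{leib}
\begin{aligned}
r^{n-\frac12}|D(\mu g)^{(n)}|&\lesssim r^{n-\frac12}\mu|Dg^{(n)}|+\sum_{j\le n}[g]_j,\\
r^n|D^2(\mu g)^{(n)}|&\lesssim\sum_{j\le n}\big(r^j\mu|D^2g^{(j)}|+[g]_j\big),\\
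r^{n+\frac12}|D^2\p_y(\mu g)^{(n)}|&\lesssim\sum_{j\le n}\big(r^{j+\frac12}|D^2g_y^{(j)}|+r^j|D^2g^{(j)}|+[g]_j\big).
\end{aligned}
\end{equation}
If $g$ vanishes on both axes, then by \eqref{hardy}
\begin{equation}\label{br}
\begin{aligned}
\|[g]_0\|&\lesssim\|r^{-\frac12}\zz^{-2}(|Dg|+|g|/y)\|+\|r^{-\frac7{10}}Dg\|,\\
\|[g]_j\|_y&\lesssim r^{j-\frac12}\|Dg^{(j)}\|_y+\|[g]_{j-1}\|_y\qquad(j\ge1).
\end{aligned}
\end{equation}

\step{Step 1: Proof of (i).} The last two terms of \eqref{Xnorm} are $\lesssim\|\psi\|_\Y$. The others involve $q=\psi/\ub$. Their part in $x\le1$ is bounded by \eqref{inflow}, so let $x\ge1$.

For $z\le1$ write $q=(\psi/y)(y/\ub)$, where $|\p_x^j\p_y^l(y/\ub)|\lesssim r^{1/2-j-l/2}$. By \eqref{div} and Poincar\'e's inequality, for $n\le13$ and $l\le3$,
\[
r^{n+\frac l2-1}\|1_{z\le1}\p_y^lq^{(n)}\|_y\lesssim\sum_{j\le n}\sum_{i=2}^4r^{j+\frac i2-1}\|\p_y^i\psi^{(j)}\|_y .
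\]
The right side has $L^2(J)$ norm $\lesssim\|\psi\|_\Y$. This bounds all interior terms of \eqref{Xnorm} on $z\le1$. By \eqref{soby} and $\ub_y|_{y=0}\lesssim r^{-1/2}$, it bounds the traces as well.

For $z\ge1$ use \eqref{leib} with $\mu=1/\ub$ and $g=\psi$. We have $\|D\psi/y\|+\|\psi/y^2\|\lesssim\|D^2\psi\|$ and $\|r^{-101/200}D\psi\|\lesssim\|D\psi\|_*$. Hence \eqref{br} gives $\|[\psi]_j\|_J\lesssim\|\psi\|_\Y$. Since $|\ub_{yy}|^{1/2}\lesssim(\sqrt r+y)^{-1}$, all remaining terms of \eqref{Xnorm} are $\lesssim\|\psi\|_\Y$.

\step{Step 2: Proof of (ii).} Let $K=\|\hat\psi\|_\X$, $q=\hat\psi/\ub$ and $I=(400,\infty)$. The proof of \eqref{s1} used the weight $\ub_{*yy}$ only on $1\le z\le2$, where it is comparable to $\ub_{yy}$. It therefore gives
\[
\|r^{-\frac12}\zz^{-2}(|Dq|+|q|/y)\|+\|r^{-\frac7{10}}Dq\|+\sum_{j=1}^3\|r^{j-\frac12}Dq^{(j)}\|_I\lesssim K .
\]
By \eqref{br}, and by \eqref{leib} with $\mu=\ub$ and $g=q$,
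\[
\|D^2\hat\psi\|+\sum_{n=1}^3\big(\|r^{n-\frac12}D\hat\psi^{(n)}\|_I+\|r^nD^2\hat\psi^{(n)}\|_I\big)\lesssim K .
\]
For $x\le400$, \eqref{pw3} gives $|D\hat\psi|\lesssim\eps^{-1/2}K$. On $I$, the proof of \eqref{pw1} gives $r|D\hat\psi_x|\lesssim K$ and $|\hat\psi_{xx}|\lesssim\eps^{-1/4}Kr^{-3/2}$. Integrating the last bound from $x=\infty$ yields $\sqrt r\,|\hat\psi_x|\lesssim\eps^{-1/4}K$. As $K\le\eps^2$, this proves \eqref{U}.
\end{proof}

The proof of Theorem \ref{stab} is now complete.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Take $N=15$. For the Euler correctors, $(\sqrt r+y)^l\p_y^l=(\sqrt{\eps r}+Y)^l\p_Y^l$. Since $\frac14-\sigma_*>\frac15$, estimates \eqref{prof0}--\eqref{profE} give \eqref{hyp} with $C(\delta_*+\sqrt\eps)$ in place of $\delta$. So Assumption \ref{A} holds when $\delta_*$ and $\eps$ are small. By \eqref{forc}, $\rho\lesssim\eps^{105}$.

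Theorem \ref{stab} provides $\psi$, and $[u,v]=\eps^{-100}[\psi_y,-\psi_x]$ satisfies $\|u,v\|_\X\lesssim\eps^5$. It vanishes as $x\to\infty$ by \eqref{decay}. Any solution with $\|u,v\|_\X\le\eps^{-98}$ lies in the class \eqref{U} by Lemma \ref{compare}(ii), and so coincides with this one. The corollary follows by inserting \eqref{profP}, \eqref{profE} and \eqref{decay} into \eqref{exp}.
\end{proof}

\end{document}
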